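\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}

\title{Mean-field limits and gelation times in particle systems with symmetric exchange rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that particle systems on the complete graph with symmetric rates $c(k,l)\le Ck^2l^2$ converge to the exchange-driven growth (EDG) equation on its whole interval of existence. For regular kernels the initial data need only the moment that makes the rates finite. For kernels comparable to $k^\mu l^\nu+k^\nu l^\mu$ with $\mu,\nu\le2$ and $\mu+\nu>3$, the law of large numbers holds uniformly in time, through gelation, and the absorption time of the particle system converges to the blow-up time of the equation. For $c(k,l)=(kl)^\gamma$ with $\gamma>2$, the absorption time on $L$ sites is asymptotic to an explicit multiple of $(\log L)^{1-\gamma}$. This shows that the quadratic bound is sharp, and corrects the order $(\log L)^{2-\gamma}$ predicted by Ben-Naim and Krapivsky.
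\end{abstract}

\section{Introduction}

Exchange-driven growth \cite{BK} is a model of coarsening, used for droplets, urban populations and wealth, in which clusters trade mass one unit at a time. A cluster of size $k$ passes a unit to a cluster of size $l$ at rate $c(k,l)$. If the kernel is symmetric, the fraction $f_k(t)$ of clusters of size $k$ is expected to obey
\begin{equation}\label{EDG}
\frac{df_k}{dt}=a_{k+1}[f]f_{k+1}+a_{k-1}[f]f_{k-1}-2a_k[f]f_k,\qquad a_k[f]:=\sum_{l\ge1}c(k,l)f_l ,
\end{equation}
for $k\ge0$, where the term with index $-1$ is absent. For the homogeneous kernels
\begin{equation}\label{hom}
c_{\mu,\nu}(k,l)=k^\mu l^\nu+k^\nu l^\mu\quad(k,l\ge1),\qquad 0\le\nu\le\mu ,
\end{equation}
Ben-Naim and Krapivsky \cite{BK} identified three regimes: growth for all times ($\mu\le2$, $\mu+\nu\le3$), gelation in finite time ($\mu\le2$, $\mu+\nu>3$), and instantaneous gelation ($\mu>2$). Much of this picture has been proved for the equation itself. Esenturk \cite{Es} established existence, and uniqueness under a fourth moment condition. Eichenberg and Schlichting \cite{ES} analysed the product kernel. Si and Giri \cite{SG} proved existence under weaker moment conditions, as well as finite-time and instantaneous gelation for classes of kernels.

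Less is known about the underlying particle system. Grosskinsky and Jatuviriyapornchai \cite{GJ} derived the mean-field equation under a bilinear bound on the rates; see \cite{LS} for continuous masses and \cite{KM} for dense graphs. The work closest to ours is that of Koutsimpela \cite{Ko}. It proves a law of large numbers for symmetric $c\le Cc_{\mu,\nu}$ in the first regime, assuming a finite fourth moment of the limiting initial distribution and uniformly bounded third moments in the particle system. The two gelling regimes are left open there, and we know of no later work that treats them.

Here we obtain the mean-field limit in all three regimes. Theorem \ref{thm1} gives convergence up to the blow-up time for kernels of at most quadratic growth in each variable. For the kernels \eqref{hom} with $1<\mu\le2$ it requires only the moment of order $\mu$. Theorem \ref{thm2} makes the convergence uniform on $[0,\infty)$ and identifies the blow-up time as the limit of the absorption times. These two results contain \cite[Theorem 1]{Ko}. Theorem \ref{thm3} treats instantaneous gelation and gives the exact asymptotics of the absorption time for the product kernel.

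The main tool is a discrete Tanaka formula. Combined with conservation of mass, it bounds the expected number of jumps from each level, over all time and for every symmetric kernel. This replaces the bounds on expected moments used in \cite{Ko}. For coagulation, a hydrodynamic limit up to a blow-up time is due to Norris \cite{No}, and complete and instantaneous gelation of particle systems were studied by Jeon \cite{Je} and Rezakhanlou \cite{Re}.

\section{Notation and laws of large numbers}

\subsection{Mathematical setting}

Let $N$ particles occupy a set $\Lambda=\{1,\dots,L\}$ of $L\ge2$ sites, with $\eta_x$ particles at $x$. The process $(\eta(t):t\ge0)$ has generator
\begin{equation}\label{gen}
\Lcal g(\eta)=\frac1{L-1}\sum_{x\ne y}c(\eta_x,\eta_y)\big(g(\eta^{x\to y})-g(\eta)\big),
\end{equation}
where $\eta^{x\to y}$ results from moving one particle from $x$ to $y$. Throughout,
\[
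c(k,l)=c(l,k),\qquad c(k,0)=0,\qquad c(k,l)>0\ \text{ for }k,l\ge1,
\]
and limits are taken as $L\to\infty$ with $N/L\to\rho\in(0,\infty)$. The number of occupied sites never increases, and the process stops at the absorption time
\[
T_L:=\inf\{t\ge0:\ \max_x\eta_x(t)=N\}.
\]
The empirical measure is $F^L_k(t):=\frac1L\#\{x:\eta_x(t)=k\}$, $k\ge0$.

For $p\ge0$, let $Y_p$ be the space of sequences with $\|f\|_p:=\sum_{k\ge0}(1+k)^p|f_k|<\infty$. We write $m_p(f):=\sum_{k\ge1}k^pf_k$, $m_p(t):=m_p(f(t))$ and $\langle f,h\rangle:=\sum_kf_kh(k)$. Constants $C$ may change from line to line and do not depend on $L$. ``With high probability'' means with probability tending to one.

In Sections 2 and 3 we fix $q\in(1,2]$ and assume
\begin{equation}\label{K}
c(k,l)\le C(kl)^q .
\end{equation}
The initial conditions are assumed to satisfy, for some probability vector $f(0)\in Y_q$,
\begin{equation}\label{I}
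\|F^L(0)-f(0)\|_q\to0\quad\text{in probability}.
\end{equation}
In particular $m_1(0)=\rho$. For uniqueness we need \emph{one} of the following two conditions:
\begin{gather}
|c(k,l+1)-2c(k,l)+c(k,l-1)|\le Ck^ql^{q-2}\quad\text{for all }k,l\ge1,\tag{U1}\label{U1}\\
m_{2q}(0)<\infty.\tag{U2}\label{U2}
\end{gather}
A \emph{solution} of \eqref{EDG} is a continuous path of probability vectors in $Y_q$ that satisfies each of the equations.

\subsection{Laws of large numbers up to and beyond gelation}

\begin{thm}\label{thm1}
Assume \eqref{K}, \eqref{I} and either \eqref{U1} or \eqref{U2}. Then \eqref{EDG} has a unique maximal solution $f$ starting from $f(0)$. It is defined on $[0,T_*)$ with $0<T_*\le\infty$, and if $T_*<\infty$ then $m_q(t)\to\infty$ as $t\uparrow T_*$. For every $T<T_*$,
\[
\sup_{t\le T}\|F^L(t)-f(t)\|_q\to0\quad\text{in probability}.
\]
\end{thm}

\begin{thm}\label{thm2}
Assume in addition that $c\le Cc_{\mu,\nu}$ with $0\le\nu\le\mu\le q$.
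\begin{enumerate}
\item[(a)] If $\mu+\nu\le3$, then $T_*=\infty$.
\item[(b)] If $\mu+\nu>3$ and $c\ge\kappa c_{\mu,\nu}$ for some $\kappa>0$, then $T_*<\infty$ and $\E|T_L-T_*|\to0$.
\end{enumerate}
In both cases $f_0(t)\to1$ as $t\uparrow T_*$. With $f(t):=\delta_0$ for $t\ge T_*$,
\begin{equation}\label{unif}
\sup_{t\ge0}\ \sum_{k\ge0}|F^L_k(t)-f_k(t)|\to0\quad\text{in probability}.
\end{equation}
\end{thm}

The setting of \cite[Theorem 1]{Ko} falls under case (a) with $q=2$ and \eqref{U2}. Indeed, convergence of each $F^L_k(0)$ and a uniform bound on $\E\, m_3(F^L(0))$ imply \eqref{I}. We also obtain propagation of chaos uniformly in time.

\begin{cor}
In either case of Theorem \ref{thm2}, let the law of $\eta(0)$ be exchangeable. Then for each $j\ge1$ the law of $(\eta_1(t),\dots,\eta_j(t))$ converges to $f(t)^{\otimes j}$ in total variation, uniformly in $t\ge0$.
\end{cor}

\begin{proof}
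Compare sampling of sites with and without replacement. The distance is at most $j^2/L+j\,\E\|F^L(t)-f(t)\|_0$.
\end{proof}

\section{Proof of the main results}

Write $\Delta h(k):=h(k+1)-2h(k)+h(k-1)$ for $k\ge1$. Every $h:\N_0\to\R$ with $h(0)=0$ satisfies
\begin{equation}\label{taylor}
h(l)=h(1)\,l+\sum_{k\ge1}\Delta h(k)\,(l-k)_+ .
\end{equation}
For $p>1$ and an integer $J\ge2$, let $g_{p,J}(l)=l^p$ for $l\le J$, extended so that $\Delta g_{p,J}(k)=0$ for $k\ge J$. This function is convex, has increments at most $pJ^{p-1}$, and increases to $l^p$ as $J\to\infty$. For $r\ge0$,
\begin{equation}\label{trunc}
k^r\Delta g_{p,J}(k)\le C_pJ^{(r-2)_+}g_{p,J}(k).
\end{equation}

\subsection{Martingale and moment bounds}

Put $r_x:=\frac1{L-1}\sum_{y\ne x}c(\eta_x,\eta_y)$ and $S_h:=\sum_xh(\eta_x)$. We write $S_h(t)$ for the value at $\eta(t)$, and similarly for other functions of $\eta$. By symmetry of $c$,
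\begin{equation}\label{LS}
\Lcal S_h=\sum_{x:\,\eta_x\ge1}r_x\,\Delta h(\eta_x).
\end{equation}
For $k\ge1$, the mass above level $k$ is $U_k:=\sum_x(\eta_x-k)_+$. It satisfies the discrete Tanaka formula
\begin{equation}\label{tanaka}
U_k(t)=U_k(0)+A_k(t)+M_k(t),\qquad A_k(t):=\int_0^t\sum_{x:\,\eta_x(s)=k}r_x(s)\,ds ,
\end{equation}
where $M_k$ is a martingale. The next result needs no growth condition on $c$.

\begin{prop}\label{mart}
For every $k\ge1$,
\begin{equation}\label{AM}
\E A_k(\infty)\le\E\sum_x\big(\eta_x(0)\wedge k\big)\le N,\qquad \E\sup_{t\ge0}M_k(t)^2\le16Nk .
\end{equation}
More generally, let $h_t(k)$ be $C^1$ in $t\in[0,T]$, with $|h_t(k\pm1)-h_t(k)|\le d_k$ for $k\ge1$. Then the martingale $M^h$ in Dynkin's formula for $S_{h_t}(t)$ satisfies
\begin{equation}\label{Mh}
\E\sup_{t\le T}M^h(t)^2\le16N\sum_{k\ge1}d_k^2 .
\end{equation}
\end{prop}

\begin{proof}
Taking expectations in \eqref{tanaka} gives $\E A_k(t)\le N-\E U_k(0)$, which is the first bound. A jump from $x$ to $y$ changes $S_{h_t}$ by at most $d_{\eta_x}+d_{\eta_y}$. By symmetry,
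\[
\frac{d}{dt}\langle M^h\rangle\le\frac2{L-1}\sum_{x\ne y}c(\eta_x,\eta_y)\big(d_{\eta_x}^2+d_{\eta_y}^2\big)=4\sum_{k\ge1}d_k^2\,\frac{dA_k}{dt}.
\]
Doob's inequality now gives \eqref{Mh}. For $h(l)=l\wedge k$ we have $M^h=-M_k$ and may take $d_j=\one_{j\le k}$, which gives the bound on $M_k$.
\end{proof}

In particular, optional stopping applies to \eqref{tanaka} at every stopping time. The limit equation has the same structure.

\begin{prop}\label{mom}
Let $f$ solve \eqref{EDG} on $[0,T]$ and put $u_k:=\sum_l(l-k)_+f_l$. Then $m_1\equiv\rho$, and for $k\ge1$,
\begin{equation}\label{u}
\frac{du_k}{dt}=a_k[f]f_k,\qquad\int_0^Ta_k[f]f_k\,dt\le\rho .
\end{equation}
For convex $h\ge0$ with $h(0)=0$, we have in $[0,\infty]$
\begin{equation}\label{weak}
\langle f(t),h\rangle=\langle f(0),h\rangle+\int_0^t\sum_{k\ge1}\Delta h(k)\,a_k[f]f_k\,ds .
\end{equation}
If $m_p(0)<\infty$ for some $p>1$, then $m_p$ is nondecreasing and bounded on $[0,T]$.
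\end{prop}

\begin{proof}
The sum $\sum_ka_k[f]f_k\le Cm_q^2$ is bounded on $[0,T]$, so \eqref{EDG} may be tested against bounded functions. This gives
\[
\sum_l(l\wedge k)f_l(t)=\sum_l(l\wedge k)f_l(0)-\int_0^ta_k[f]f_k\,ds .
\]
The integral is summable in $k$, so letting $k\to\infty$ shows $m_1\equiv\rho$. Subtracting the display from $\rho$ gives \eqref{u}, and \eqref{weak} follows from \eqref{taylor} and Tonelli's theorem. Finally, \eqref{trunc} with $r=q$ and Gronwall's lemma give $\langle f(t),g_{p,J}\rangle\le e^{Ct}m_p(0)$, uniformly in $J$.
\end{proof}

\subsection{Uniqueness}

Under \eqref{U2} we use a standard weighted $\ell^1$ estimate; compare \cite{Es}. Under \eqref{U1} we compare the twice summed tails $u_k$. This is a second-order version of the tail method that Schlichting \cite{Sch} used for kernels of linear growth.

\begin{prop}\label{uniq}
Under \eqref{U1} or \eqref{U2}, two solutions $f,\tilde f$ on $[0,T]$ that start from $f(0)$ coincide.
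\end{prop}

\begin{proof}
Let $w=f-\tilde f$ and $a_k=a_k[f]$. Constants may depend on the two solutions.

Assume \eqref{U2} and put $Z=\sum_{k\ge1}k^q|w_k|$, so that $|a_k[w]|\le Ck^qZ$. For $k\ge1$ and almost every $t$,
\[
\frac d{dt}|w_k|\le\Delta(a|w|)_k+\big|\Delta(a[w]\tilde f)_k\big| .
\]
Multiply by $k^q$, integrate in time and sum over $k$. All series converge absolutely, because both solutions have bounded moments of order $2q$ by Proposition \ref{mom}. Since $\Delta(k^q)\le C$, summation by parts gives
\[
Z(t)\le C\int_0^t\Big(\sum_ka_k|w_k|+m_{2q}(\tilde f)Z\Big)ds\le C\int_0^tZ\,ds .
\]
Hence $Z\equiv0$, and $w_0=0$ by normalization.

Assume \eqref{U1}. Put $z_k=\sum_l(l-k)_+w_l$, and now let $Z=\sum_{k\ge1}k^{q-2}|z_k|\le C\|w\|_q$. We have $\Delta z_k=w_k$ for $k\ge1$, and $z_0=0$ by conservation of mass. Applying \eqref{taylor} to $c(k,\cdot)$ gives
\[
|a_k[w]|=\Big|\sum_{j\ge1}\big(\Delta c(k,\cdot)\big)(j)\,z_j\Big|\le Ck^qZ .
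\]
By \eqref{u}, $\dot z_k=a_k\Delta z_k+a_k[w]\tilde f_k$. Therefore
\begin{equation}\label{kato}
\frac d{dt}|z_k|\le a_k\Delta|z|_k+Ck^q\tilde f_kZ .
\end{equation}
By \eqref{U1} and symmetry, $|\Delta a_k|\le Ck^{q-2}$. Summing this bound gives $|a_{k+1}-a_k|\le Ck^{q-1}$, as $q>1$. Since $q\le2$, the sequence $b_k=k^{q-2}a_k$, with $b_0=0$, then satisfies
\[
b_k\le Ck^q,\qquad|b_{k+1}-b_k|\le Ck^{q-1},\qquad|\Delta b_k|\le Ck^{q-2}\qquad(k\ge1).
\]
Summation by parts yields
\[
\sum_{k=1}^nb_k\Delta|z|_k=\sum_{k=1}^n|z_k|\Delta b_k+b_n\big(|z_{n+1}|-|z_n|\big)-(b_{n+1}-b_n)|z_n| .
\]
We have $|z_{n+1}-z_n|\le\sum_{l>n}|w_l|$ and $|z_n|\le\sum_{l>n}l|w_l|$. So the two boundary terms are bounded by $C\sum_{l>n}l^q|w_l|$, which tends to zero boundedly on $[0,T]$. Multiply \eqref{kato} by $k^{q-2}$, sum up to $n$, integrate, and let $n\to\infty$. Using $2q-2\le q$ we get $Z(t)\le C\int_0^tZ\,ds$. Thus $z\equiv0$ and $w\equiv0$.
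\end{proof}

\subsection{Tightness}

Fix $T>0$ and $R>m_q(0)$, and stop the process when its $q$-th moment reaches $R$:
\[
\sigma_L:=T\wedge\inf\{t:\ m_q(F^L(t))\ge R\},\qquad\bar F^L(t):=F^L(t\wedge\sigma_L).
\]

\begin{prop}\label{tight}
The processes $\bar F^L$ are tight in $D([0,T];Y_q)$, and all limit points have continuous paths.
\end{prop}

\begin{proof}
Let $a^L_k=(La_k[F^L]-c(k,k))/(L-1)$. By \eqref{LS} with $h=\one_{\{k\}}$,
\begin{equation}\label{dynkin}
\bar F^L_k(t)=F^L_k(0)+\int_0^{t\wedge\sigma_L}\big(a^L_{k+1}F^L_{k+1}+a^L_{k-1}F^L_{k-1}-2a^L_kF^L_k\big)ds+\frac{M^h(t\wedge\sigma_L)}L .
\end{equation}
The integrand is bounded by $CR^2$. By \eqref{Mh}, the supremum of the last term tends to zero in probability. So every finite set of coordinates is tight, with continuous limits. It remains to show that for each $\veps>0$,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{L\to\infty}\P\Big(\sup_{t\le T}\sum_{k\ge K}k^q\bar F^L_k(t)>\veps\Big)=0 .
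\end{equation}

Let $\chi_K(l)=1\wedge(l/K)$ and
\[
h_K(l):=\frac lK+\sum_{k=1}^{l-1}(l-k)\,k^{q-2}\chi_K(k).
\]
For $1\le k\le l$ we have $\frac kl\chi_K(l)\le\chi_K(k)\le\chi_K(l)$ and $k^{q-2}\ge l^{q-2}$. Hence, uniformly in $K$,
\[
\tfrac18\,l^q\chi_K(l)\le h_K(l)\le Cl^q\chi_K(l),\qquad l^q\Delta h_K(l)=l^{2q-2}\chi_K(l)\le8h_K(l).
\]
Before $\sigma_L$ we have $r_x\le CR\,\eta_x^q$, so $\Lcal S_{h_K}\le CR\,S_{h_K}$. Thus $e^{-CRt}\langle\bar F^L(t),h_K\rangle$ is a nonnegative supermartingale. The maximal inequality, conditionally on $\eta(0)$, bounds the probability in \eqref{tail} by
\[
\E\Big[1\wedge\big(8\veps^{-1}e^{CRT}\langle F^L(0),h_K\rangle\big)\Big].
\]
By \eqref{I}, $\langle F^L(0),h_K\rangle\to\langle f(0),h_K\rangle$ in probability. This limit vanishes as $K\to\infty$ by dominated convergence.
\end{proof}

\subsection{Characterization of the limit process}

\begin{proof}[Proof of Theorem \ref{thm1}]
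Let $(\bar f,\sigma)$ be a limit point in law of $(\bar F^L,\sigma_L)$. By Skorokhod representation we may assume almost sure convergence, which is uniform in $Y_q$ because $\bar f$ is continuous. Each $a_k[\cdot]$ is a continuous functional on $Y_q$, so we can pass to the limit in \eqref{dynkin}. Almost surely, $\bar f$ starts from $f(0)$, solves \eqref{EDG} on $[0,\sigma]$ and is constant on $[\sigma,T]$. Moreover $m_q(\bar F^L(T))\ge R$ whenever $\sigma_L<T$, so
\begin{equation}\label{exit}
m_q(\bar f(\sigma))\ge R\quad\text{on }\{\sigma<T\}.
\end{equation}
As $R>m_q(0)$, it follows that $\sigma>0$, and a local solution exists. Let $T_*$ be the supremum of the lengths of intervals of existence. By Proposition \ref{uniq} there is a unique solution $f$ on $[0,T_*)$. We have $\sigma\le T_*$ and $\bar f=f$ on $[0,\sigma)$.

Suppose that $T_*<\infty$ and that the nondecreasing function $m_q(t)$ is bounded. Choosing $T>T_*$ and $R>\sup_tm_q(t)$ contradicts \eqref{exit}. This proves the blow-up statement.

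Now let $T<T_*$ and $R>m_q(T)$. Then \eqref{exit} forces $\sigma=T$, so $\bar f=f$ for every limit point. Hence $\sup_{t\le T}\|\bar F^L(t)-f(t)\|_q\to0$ in probability. In particular $m_q(\bar F^L(T))<R$ with high probability, and on this event $\bar F^L=F^L$ on $[0,T]$.
\end{proof}

\subsection{Absorption and the limit after gelation}

To pass the blow-up time, we show that a configuration with few occupied sites is absorbed quickly.

\begin{prop}\label{absorb}
Let $c(k,l)\ge\kappa(kl)^\gamma$ with $\kappa>0$ and $3/2<\gamma<2$. If $\eta$ has $n$ occupied sites, then
\[
\E_\eta T_L\le C(\kappa,\gamma)\,\frac LN\Big(\frac nN\Big)^{2\gamma-3}.
\]
\end{prop}

\begin{proof}
Let $n\ge2$, and let $\tau$ be the first time at which at most $n/2$ sites are occupied. At a time before $\tau$ there are $n'$ occupied sites, with $n/2<n'\le n$. Consider the $\lfloor n'/2\rfloor\ge n/6$ of them that hold the fewest particles. Each such site $x$ has
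\[
\eta_x\le\frac N{n'/2+1}\le\frac{4N}n\wedge\frac N2 .
\]
The other sites thus carry mass at least $N/2$, and Jensen's inequality gives $r_x\ge\kappa\eta_x^\gamma n^{1-\gamma}(N/2)^\gamma/L$. Consequently
\[
\frac n6\cdot\frac{\kappa n^{1-\gamma}(N/2)^\gamma}L\ \tau\le\sum_{k\le4N/n}k^{-\gamma}A_k(\tau).
\]
By \eqref{AM}, $\E_\eta A_k(\tau)\le nk$, so the right side has mean at most $Cn(N/n)^{2-\gamma}$. Therefore $\E_\eta\tau\le C\frac LN(n/N)^{2\gamma-3}$. After $j$ such halvings at most $2^{-j}n$ sites are occupied. The strong Markov property and summation of a geometric series finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $f_0$ is nondecreasing, and $1-f_0\le\sum_{k=1}^Kf_k+\rho/K$. To prove $f_0(t)\to1$ it is therefore enough to show
\begin{equation}\label{liminf}
\liminf_{t\uparrow T_*}\sum_{k=1}^Kf_k(t)=0\quad\text{for every }K .
\end{equation}

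(a) For $1\le k\le l$ we have $c(k,l)\le Ck^\nu l^\mu$, and $k^{q-2+\nu}\le k^{1+q-\mu}\le k\,l^{q-\mu}$. By \eqref{weak} and symmetry,
\[
\frac{dm_q}{dt}\le C\sum_{1\le k\le l}k^{q-2+\nu}l^\mu f_kf_l\le C\rho\,m_q .
\]
So $T_*=\infty$. Since $a_k[f]\ge c(k,k)f_k$, \eqref{u} gives $\int_0^\infty f_k^2\,dt<\infty$ for $k\ge1$. This implies \eqref{liminf}.

(b) Choose $\gamma\in(3/2,2)$ with $2\gamma\le\mu+\nu$. Then $c(k,l)\ge\kappa(kl)^\gamma$. Let $0\le T<T_*$. Conservation of mass gives $f_0(T)<1$, whereas $F^L_0(T)=1-1/L$ on $\{T_L\le T\}$. Theorem \ref{thm1}, and Proposition \ref{absorb} applied at time $T$, thus give
\begin{equation}\label{two}
\P(T_L\le T)\to0,\qquad\limsup_{L\to\infty}\E(T_L-T)_+\le C\big(1-f_0(T)\big)^{2\gamma-3},
\end{equation}
with $C$ independent of $T$. The second statement with $T=0$ bounds $\E T_L$, and then the first forces $T_*<\infty$.

By \eqref{weak}, $\frac{d}{dt}m_q\le Cm_\mu^2\le Cm_\mu m_q$. Since $m_q$ blows up, $\int_0^{T_*}m_\mu\,dt=\infty$. On the other hand $a_k[f]\ge\kappa m_\mu$ for $k\ge1$, so \eqref{u} gives $\int_0^{T_*}m_\mu f_k\,dt\le\rho/\kappa$. This proves \eqref{liminf}. Letting $T\uparrow T_*$ in \eqref{two} now gives $\E|T_L-T_*|\to0$.

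In both cases, monotonicity of $F^L_0$ and $f_0$ gives, for $T<T_*$,
\[
\sup_{t\ge T}\|F^L(t)-f(t)\|_0\le2\big(1-F_0^L(T)\big)+2\big(1-f_0(T)\big).
\]
Apply Theorem \ref{thm1} on $[0,T]$ and let $T\uparrow T_*$ to obtain \eqref{unif}.
\end{proof}

\section{Discussion: Homogeneous kernels}

For $1<\mu\le2$, the kernel $c_{\mu,\nu}$ satisfies \eqref{K} and \eqref{U1} with $q=\mu$. Theorems \ref{thm1} and \ref{thm2} then need only convergence of the initial data in $Y_\mu$. No lower moment can serve, since $a_k[f]=\infty$ for all $k\ge1$ when $m_\mu(f)=\infty$. For the product kernel $(kl)^\gamma$ we obtain the following picture.

\begin{itemize}
\item $1<\gamma\le3/2$: the particle system follows the global solution of \eqref{EDG}, uniformly in time.
\item $3/2<\gamma\le2$: it follows the solution up to $T_*<\infty$, and all particles sit on one site from time $T_*+o(1)$ on. For $\gamma=2$, \eqref{weak} gives $\dot m_2=2m_2^2$, so $T_L\to1/(2m_2(0))$.
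\item $\gamma>2$: the absorption time tends to zero, as we show in the next section.
\end{itemize}

For $\gamma>2$, the heuristic in \cite[Section V]{BK} has two stages. A cluster of size of order $\log L$ appears at a time of order $(\log L)^{1-\gamma}$. It then grows at its typical speed, which takes the longer time $(\log L)^{2-\gamma}$. The latter is the order predicted there for $\E T_L$, with support from simulations at $\gamma=3$. We prove that the true asymptotic order is that of the first stage. Informally, speeding up the second stage costs a probability that is only polynomially small in $L$, so some of the $L$ sites achieve it.

We make no claim about times after $T_*$ for kernels that satisfy only the upper bound \eqref{K}, nor about uniqueness when both \eqref{U1} and \eqref{U2} fail.

\section{Instantaneous gelation}

\subsection{Notation and main result}

We now drop \eqref{K}, \eqref{I}, \eqref{U1} and \eqref{U2}. Fix $\gamma>2$ and $\kappa>0$, and put
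\[
B_\gamma:=\frac{\Gamma(1/\gamma)\,\Gamma(1-2/\gamma)}{\Gamma(1-1/\gamma)},\qquad
\Theta_\gamma:=(2\gamma-2)^{\gamma-1}\Big(\frac{B_\gamma}\gamma\Big)^{\gamma},\qquad
s_L:=\frac{\Theta_\gamma}{(\log L)^{\gamma-1}} .
\]

\begin{thm}\label{thm3}
Consider the process with generator \eqref{gen}.
\begin{enumerate}
\item[(a)] Let $c(k,l)\ge\kappa k^\gamma$ for $k,l\ge1$. For arbitrary initial conditions, $F^L_0(t_L)\to1$ in probability whenever $t_L/s_L\to\infty$.
\item[(b)] Let $c(k,l)\ge\kappa(kl)^\gamma$. Then $\max_\eta\E_\eta T_L\le C(\log L)^{1-\gamma}$.
\item[(c)] Let $c(k,l)=(kl)^\gamma$. Suppose that, for some probability vector $f(0)\in Y_\gamma$, both $\|F^L(0)-f(0)\|_\gamma$ and $\max_x\eta_x(0)/\log L$ tend to zero in probability. Then
\[
(\log L)^{\gamma-1}\,T_L\to\frac{\Theta_\gamma}{m_\gamma(0)}\quad\text{in probability and in mean}.
\]
\end{enumerate}
\end{thm}

Part (a) applies to $c_{\mu,\nu}$ for every $\mu>2$. The limit is then $\delta_0$ at all positive times, so the restriction $q\le2$ in Theorem \ref{thm1} is sharp. Part (c) covers independent uniform placement of the particles. It also covers one particle per site, the initial condition of \cite{BK}.

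\subsection{Proof of Theorem \ref{thm3}}

\subsubsection{Mass loss of a single walk}

Let $X$ be the walk on $\N_0$ with generator $\Gcal h(k)=k^\gamma\Delta h(k)$, absorbed at $0$. It corresponds to the time-changed equation used in \cite{BK,ES}. Its jump chain is a simple random walk, so it is absorbed after finitely many jumps. It is a nonnegative local martingale, hence a supermartingale. The lost mass
\[
p(t):=1-\E_1X_t
\]
is therefore nondecreasing, with values in $[0,1]$.

We use de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} (see also \cite{Vo}) in the following form. Let $p:(0,\infty)\to[0,1]$ be nondecreasing, $B>0$ and $0<\alpha<1$. If $-\log\int_0^\infty\lambda e^{-\lambda t}p(t)\,dt\sim B\lambda^\alpha$ as $\lambda\to\infty$, then $-\log p(t)\sim\sup_{\lambda>0}(B\lambda^\alpha-\lambda t)$ as $t\downarrow0$.

\begin{prop}\label{walk}
For $\lambda>0$ there is an increasing convex function $\phi_\lambda$ with $\phi_\lambda(0)=0$, $\Gcal\phi_\lambda=\lambda\phi_\lambda$ and $\phi_\lambda(k)/k\uparrow1$ as $k\to\infty$. As $\lambda\to\infty$, with $k=k(\lambda)\ge1$,
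\begin{equation}\label{phi}
\lambda^{-1/\gamma}\log\phi_\lambda(k)\to-B_\gamma\ \text{ if }k\lambda^{-1/\gamma}\to0,\qquad
\phi_\lambda(k)\ge e^{-o(\lambda^{1/\gamma})}\ \text{ if }k\lambda^{-1/\gamma}\to\infty .
\end{equation}
Moreover,
\begin{equation}\label{p}
-\log p(t)\sim\tfrac12\,(\Theta_\gamma/t)^{1/(\gamma-1)}\quad\text{as }t\downarrow0 .
\end{equation}
\end{prop}

\begin{proof}
Define $\theta_k>0$ by $e^{\theta_k}+e^{-\theta_k}=2+\lambda k^{-\gamma}$. Then $\theta_k=\vartheta(k\lambda^{-1/\gamma})$, where $\vartheta$ is the inverse of the decreasing function $\theta\mapsto e^{-\theta/\gamma}(1-e^{-\theta})^{-2/\gamma}$. Substituting $y=e^{-\theta}$,
\[
\int_0^\infty\vartheta(x)\,dx=\int_0^1y^{1/\gamma-1}(1-y)^{-2/\gamma}\,dy=B_\gamma .
\]
Let $\Sigma_k=\sum_{j\ge k}\theta_j<\infty$. Comparison with the integral shows that $\lambda^{-1/\gamma}\Sigma_k$ tends to $B_\gamma$ if $k\lambda^{-1/\gamma}\to0$, and to $0$ if $k\lambda^{-1/\gamma}\to\infty$.

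Solve $\phi(k+1)=(e^{\theta_k}+e^{-\theta_k})\phi(k)-\phi(k-1)$ with $\phi(0)=0$ and $\phi(1)>0$. Since $\theta_k$ decreases, induction gives
\[
\phi(k-1)\le e^{-\theta_k}\phi(k),\qquad\phi(k+1)\ge e^{\theta_k}\phi(k)\qquad(k\ge1).
\]
The increments $D_k=\phi(k)-\phi(k-1)\ge(1-e^{-\theta_k})\phi(k)$ therefore satisfy
\[
0\le D_{k+1}-D_k=(e^{\theta_k}-1)(1-e^{-\theta_k})\phi(k)\le(e^{\theta_k}-1)D_k .
\]
So $D_k$ increases to a finite limit, which we normalize to be $1$. This defines $\phi_\lambda$, and for $1\le k\le n$,
\[
e^{-\Sigma_k}\le D_k\le\phi_\lambda(k)\le e^{\Sigma_n-\Sigma_k}\phi_\lambda(n)\le n\,e^{\Sigma_n-\Sigma_k}.
\]
Taking $n=\lceil\lambda\rceil$ in the upper bound proves \eqref{phi}.

Let $\zeta_n$ be the hitting time of $\{0,n\}$. Dynkin's formula for $e^{-\lambda t}\phi_\lambda(X_t)$ gives $\E_1[e^{-\lambda\zeta_n};X_{\zeta_n}=n]=\phi_\lambda(1)/\phi_\lambda(n)$. The same formula for $e^{-\lambda t}X_t$ then gives
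\[
1=\E_1\int_0^{\zeta_n}\lambda e^{-\lambda t}X_t\,dt+\frac{n\,\phi_\lambda(1)}{\phi_\lambda(n)} .
\]
Letting $n\to\infty$, we find $\int_0^\infty\lambda e^{-\lambda t}p(t)\,dt=\phi_\lambda(1)$. The Tauberian theorem now yields \eqref{p}, because
\[
\sup_{\lambda>0}\big(B_\gamma\lambda^{1/\gamma}-\lambda t\big)=(\gamma-1)(B_\gamma/\gamma)^{\gamma/(\gamma-1)}t^{-1/(\gamma-1)}=\tfrac12(\Theta_\gamma/t)^{1/(\gamma-1)} .\qedhere
\]
\end{proof}

\subsubsection{Upper bounds}

The particle system conserves mass, so the mass that the walk $X$ would lose must collect in large clusters. We show that once it exceeds the fluctuation scale $\sqrt L$, it keeps doubling rapidly.

Fix $\veps,m>0$. By \eqref{p} there is $\delta\in(0,1/4)$ such that $p((1+\veps)s_L)\ge L^{-1/2+2\delta}$ for large $L$. Put
\[
K=\lceil L^\delta\rceil,\qquad G=\lceil L^{1/2+\delta}\rceil,\qquad\tau_j=\inf\{t:\ U_K(t)\ge2^jG\}\quad(j\ge0),
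\]
and let $\Acal_m:=\{\eta:\ r_x\ge m\eta_x^\gamma\text{ for all }x\}$. Note that $NK/G^2\to0$.

\begin{prop}\label{upper}
For any symmetric kernel, and uniformly in the initial configuration:
\begin{enumerate}
\item[(i)] with $t^*=(1+\veps)s_L/m$, we have $\P\big(\tau_0>t^*\text{ and }\eta(t)\in\Acal_m\text{ for all }t\le t^*\big)\to0$;
\item[(ii)] $s_L^{-1}\int_{\tau_0}^\infty\one_{\Acal_m}(\eta(t))\,dt\to0$ in probability.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\psi_t(k)=\E_k[X_t\wedge K]$. This is nonincreasing in $t$, so the backward equation $\partial_t\psi_t=\Gcal\psi_t$ shows that $\psi_t$ is concave. Also $0\le\psi_t(k)\le k\wedge K$, so $\psi_t$ is nondecreasing in $k$, and
\[
|\psi_t(k\pm1)-\psi_t(k)|\le d_k:=1\wedge\frac Kk,\qquad\psi_t(k)\le k\psi_t(1)\le k\big(1-p(t)\big).
\]
Here $\sum_kd_k^2\le2K$. Put $h_t=\psi_{m(t^*-t)}$. On $\Acal_m$,
\[
(\partial_t+\Lcal)S_{h_t}=\sum_{x:\,\eta_x\ge1}(r_x-m\eta_x^\gamma)\,\Delta h_t(\eta_x)\le0 .
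\]
On the event in (i) we therefore have
\[
N-G\le N-U_K(t^*)=S_{h_{t^*}}(t^*)\le N\big(1-p(mt^*)\big)+M^h(t^*).
\]
For large $L$ this forces $M^h(t^*)\ge G$. By \eqref{Mh}, that has probability at most $32NK/G^2$.

(ii) By \eqref{AM}, the event $\Ecal=\{\sup_t|M_K(t)|\le G/4\}$ has probability at least $1-256NK/G^2$. On $\Ecal$, \eqref{tanaka} gives $U_K(t)\ge2^{j-1}G$ for all $t\ge\tau_j$. While $\eta(t)\in\Acal_m$,
\[
\frac d{dt}\sum_{k\ge K}k^{1-\gamma}A_k=\sum_{x:\,\eta_x\ge K}r_x\eta_x^{1-\gamma}\ge m\,U_K .
\]
Next, $\E A_k(\tau_{j+1})\le2^{j+1}G$ for $k\ge K$. This is trivial if $\tau_{j+1}=0$. Otherwise $U_k\le U_K\le2^{j+1}G$ on $[0,\tau_{j+1}]$, because the integer $U_K$ changes by at most one at each jump, and the bound follows from \eqref{tanaka}. Combining these facts,
\[
\E\Big[\one_\Ecal\int_{\tau_j}^{\tau_{j+1}}\one_{\Acal_m}(\eta(t))\,dt\Big]\le\frac4m\sum_{k\ge K}k^{1-\gamma}\le CL^{-\delta(\gamma-2)} .
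\]
Since $\tau_j=\infty$ for $j>\log_2N$, the sum over $j$ is $O(L^{-\delta(\gamma-2)}\log L)=o(s_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Fix $\beta\in(0,1)$ and take $m=\kappa\beta$, $\veps=1$. A configuration with at least $\beta L+1$ occupied sites lies in $\Acal_m$. If this many sites are occupied at time $t^*+s_L$, then the process has stayed in $\Acal_m$ up to that time. By Proposition \ref{upper} this has vanishing probability. The claim follows because $F^L_0$ is nondecreasing and $\beta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Let $m'=\kappa\rho/3$. For large $L$, every configuration with $\max_x\eta_x\le N/2$ lies in $\Acal_{m'}$. If instead $N/2<\max_x\eta_x<N$, there is an occupied site $y$ besides the largest one, and $r_y\ge\kappa\eta_y^\gamma(N/2)^\gamma/L$. By \eqref{AM}, the expected total time spent in such configurations is at most
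\[
\frac L{\kappa(N/2)^\gamma}\sum_{k\ge1}k^{-\gamma}\,\E A_k(\infty)\le CL^{2-\gamma}=o(s_L).
\]
For large $L$ we have $\tau_0\le T_L$. Proposition \ref{upper}(ii) thus gives, for each $\veps>0$,
\begin{equation}\label{after}
(T_L-\tau_0)/s_L\to0\quad\text{in probability, uniformly in }\eta(0).
\end{equation}
Before $\tau_0$ we have $\max_x\eta_x\le K+G\le N/2$. So Proposition \ref{upper}(i) with $\veps=1$ gives $\tau_0\le2s_L/m'$ with high probability. With $C_0=1+2/m'$, it follows that $\max_\eta\P_\eta(T_L>C_0s_L)\le1/2$ for large $L$. By the Markov property,
\begin{equation}\label{geom}
\max_\eta\P_\eta(T_L>jC_0s_L)\le2^{-j}\qquad(j\ge1),
\end{equation}
which proves (b).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm3}(c)]
For $g=g_{\gamma,J}$, \eqref{taylor}, \eqref{tanaka} and \eqref{AM} give
\begin{equation}\label{Sg}
S_g(t)=S_g(0)+\sum_{k<J}\Delta g(k)A_k(t)+M^g(t),\qquad\E\sup_{t\ge0}|M^g(t)|\le4\gamma J^{\gamma-1}\sqrt{NJ}.
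\end{equation}
Let $0<m<m_\gamma(0)$ and fix $J$ with $\langle f(0),g\rangle>m$. The sum in \eqref{Sg} is nonnegative. So for $t<\tau_0$ and every $x$,
\[
\sum_{y\ne x}\eta_y(t)^\gamma\ge S_g(0)-\sup_s|M^g(s)|-\gamma J^{\gamma-1}(K+G).
\]
The right side, divided by $L$, converges in probability to $\langle f(0),g\rangle$. With high probability, therefore, $\eta(t)\in\Acal_m$ for all $t<\tau_0$. Proposition \ref{upper}(i) and \eqref{after} give $T_L\le(1+2\veps)s_L/m$ with high probability. Here $\veps>0$ and $m<m_\gamma(0)$ are arbitrary.
\end{proof}

\subsubsection{Lower bound}

It remains to prove the lower bound in probability in (c). Convergence in mean then follows from \eqref{geom}. By conditioning on $\eta(0)$, we may assume that the initial configurations are deterministic.

Fix $\veps\in(0,1)$. Define a clock $I$ and a bounded stopping time $\sigma$ by
\[
I(t):=\frac1{L-1}\int_0^t\sum_x\eta_x(s)^\gamma\,ds,\qquad I(\sigma)=(1-\veps)s_L .
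\]
We show that with high probability $T_L>\sigma$, and that up to $\sigma$ the clock runs at average speed at most $m_\gamma(0)+o(1)$.

Note that $r_x\le\eta_x^\gamma\,dI/dt$. If $h\ge0$ is convex and $\Gcal h\le\lambda h$, then $e^{-\lambda I(t)}S_h(t)$ is a supermartingale by \eqref{LS}. Hence
\begin{equation}\label{super}
\E S_h(\sigma)\le e^{\lambda(1-\veps)s_L}S_h(0).
\end{equation}

\emph{Large clusters.} Choose $\lambda$ so that $B_\gamma\lambda^{1/\gamma}=\frac\gamma{2\gamma-2}\log L$. By the definition of $\Theta_\gamma$, we then have $\lambda s_L=\frac1{2\gamma-2}\log L$. Let $J=\lceil\log L\,\log\log L\rceil$. Since $\max_x\eta_x(0)=o(\log L)$, \eqref{phi} gives
\[
S_{\phi_\lambda}(0)\le L^{1-\frac\gamma{2\gamma-2}+o(1)},\qquad U_J\le\frac J{\phi_\lambda(J)}\,S_{\phi_\lambda}\le L^{o(1)}S_{\phi_\lambda}.
\]
Put $\delta'=\veps/(4\gamma-4)$. By \eqref{super}, for large $L$,
\begin{equation}\label{UJ}
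\E U_J(\sigma)\le L^{\frac12-\frac\veps{2\gamma-2}+o(1)}\le L^{\frac12-\delta'} .
\end{equation}
As $U_J$ is a submartingale, the event $\Ecal'=\{\sup_{t\le\sigma}U_J(t)\le\sqrt L\}$ has probability at least $1-L^{-\delta'}$. On $\Ecal'$, for large $L$, no site holds more than $2\sqrt L$ particles up to time $\sigma$. Thus $T_L>\sigma$, and $r_x\ge\frac\rho2\eta_x^\gamma$ on $[0,\sigma]$. For $k>J$, \eqref{tanaka} gives $\E A_k(\sigma)\le\E U_J(\sigma)$. Therefore
\begin{equation}\label{large}
\E\Big[\frac{\one_{\Ecal'}}{L-1}\int_0^\sigma\sum_{x:\,\eta_x>J}\eta_x^\gamma\,dt\Big]\le\frac CL\sum_{J<k\le2\sqrt L}\E A_k(\sigma)\le CL^{-\delta'}=o(s_L).
\end{equation}

\emph{Small clusters.} Let $g=g_{\gamma,J}$, with the same $J$. By \eqref{trunc}, $\Gcal g\le CJ^{\gamma-2}g$, and $J^{\gamma-2}s_L\to0$. So \eqref{super} gives $\E S_g(\sigma)-S_g(0)=o(L)$. This is the mean, at time $\sigma$, of the nondecreasing sum in \eqref{Sg}. The martingale bound in \eqref{Sg} is also $o(L)$. Writing $o_\P(1)$ for terms that vanish in probability, we get
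\begin{equation}\label{small}
\sup_{t\le\sigma}\frac1{L-1}\sum_{x:\,\eta_x\le J}\eta_x^\gamma\le\sup_{t\le\sigma}\frac{S_g(t)}{L-1}\le m_\gamma(0)+o_\P(1).
\end{equation}

Together, \eqref{large} and \eqref{small} give
\[
(1-\veps)s_L=I(\sigma)\le\big(m_\gamma(0)+o_\P(1)\big)\,\sigma+o_\P(1)\,s_L .
\]
Hence $T_L>\sigma\ge(1-2\veps)s_L/m_\gamma(0)$ with high probability. This completes the proof of Theorem \ref{thm3}.\qed

\end{document}
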